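\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\AEx}{\operatorname{AE}}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\map}{\operatorname{map}_{*}}
\newcommand{\SP}{SP^{\infty}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Extraordinary dimensions for arbitrary complexes]
{Extraordinary dimensions generated by arbitrary CW complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
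Chigogidze proved that, for a countable complex $L$, the dimensions
$\dim_L$, $\ind_L$ and $\Ind_L$ agree on separable metrizable spaces. He also
characterized $\dim_L$ on compacta by axioms, by partitions and by maps into
cubes. We show that on compacta the coincidence theorem and the three
characterizations hold for every CW complex. For every separable metrizable
space and every CW complex we prove that
$\dim_L\le \ind_L=\Ind_L\le\dim_L+1$. The upper bound is attained by a
$G_\delta$-subset of $\R^4$.
\end{abstract}

\maketitle

\section{Introduction}

The extraordinary dimension $\dim_LX$ of \v{S}\v{c}epin \cite{Sc} is the least
$n\ge0$ for which the suspension $\Sigma^nL$ is an absolute extensor for $X$.
Chigogidze \cite{Ch} defined its inductive counterparts $\ind_L$ and $\Ind_L$ and
showed that the three functions agree on separable metrizable spaces. From this he
derived characterizations of $\dim_L$ by partitions, by maps into cubes and by four
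axioms.

All these results assume that $L$ is countable. The assumption comes from the
generalized Eilenberg--Borsuk and splitting theorems of Dranishnikov \cite{Dr2}
and Dranishnikov--Dydak \cite{DD}, where countably many extension problems are
solved one after another. It is also present in the parametric versions due to
Levin--Lewis \cite{LL} and Chigogidze--Valov \cite{CV}. We determine what happens
when it is dropped. In the following statements $L$ is an arbitrary CW complex,
and no space is assumed to be finite-dimensional.

\medskip
{\bf Comparison of the three dimensions (Theorem \ref{T:main}).}
{\em For every separable metrizable space $X$,
\[ \dim_LX\le\ind_LX=\Ind_LX\le\dim_LX+1 .\]
The three dimensions coincide if $X$ is $\sigma$-compact. They also coincide if
each group $H_i(L)$, $i\ge1$, is countable or torsion.}

\medskip
One would like to remove the summand $1$ altogether. This is impossible.

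\medskip
{\bf Sharpness (Theorem \ref{T:example}).}
{\em There is a two-dimensional complex $L$ such that, for each $n\ge1$, some
$G_\delta$-subset $X$ of $\R^{n+3}$ has $\dim_LX=n$ and $\ind_LX=n+1$.}

\medskip
For $n=1$ we have $S^0*L\in\AEx(X)$, although $X$ is not the union of a
zero-dimensional set and a set $Y$ with $L\in\AEx(Y)$. So countability cannot be
removed from the splitting theorem of \cite{DD} either. For compacta, on the other
hand, one map serves all complexes at once.

\medskip
{\bf Generic maps into cubes (Theorem \ref{T:generic}).}
{\em Let $X$ be a metrizable compactum and $n\ge1$. There is a dense
$G_\delta$-set of maps $g\colon X\to I^n$ such that
\[ \dim_Lg^{-1}(y)\le\max\{\dim_LX-n,0\} \]
for all $y\in I^n$ and all CW complexes $L$.}

\medskip
Consequently the characterizations of $\dim_L$ on compacta by maps into cubes and
by partitions (Theorem \ref{T:char}), and the axiomatic characterization
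(Theorem \ref{T:axioms}), hold for every CW complex. Nonseparable spaces are not
treated in this paper.

The positive results rest on a desuspension theorem (Theorem \ref{T:desusp}).
Take a level set of a generic real function on a compactum. If some suspension of
a connected complex $L$ is an absolute extensor for this set, then only
cohomological dimension can prevent $L$ itself from being one. The genericity
condition does not involve $L$. Bockstein's theory reduces the cohomological
conditions to countably many, and for these we use the known countable case.

The homotopy-theoretic input is Bousfield's key lemma \cite{Bo}. Our generic
functions are in the spirit of the generic Bing maps of \cite{Le} and of the
lifting of hereditarily indecomposable compacta to separators in \cite{HO}. A loss
of one dimension for groups which are neither countable nor torsion also occurs in
Olszewski's completion theorem \cite{Ol}. Subsets of $\R^4$ with anomalous
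cohomological dimension were found in \cite{DRS}, and an inductive version of
cohomological dimension is studied in \cite{DK}.

\section{Preliminaries}

The spaces $X$, $Y$ are separable and metrizable, and a compactum is a compact
metrizable space. A \emph{complex} is a nonempty CW complex with any number of
cells. Products and joins of complexes carry the CW topology, $\Sigma$ is the
unreduced suspension, and $I=[0,1]$. Cohomology is \v{C}ech cohomology, integral
unless coefficients are shown. A set is \emph{residual} if it contains a dense
$G_\delta$-set.

We write $L\in\AEx(X)$ if every map of a closed subset of $X$ into $L$ extends over
$X$. For an abelian group $G$, the inequality $\dim_GX\le n$ means
$K(G,n)\in\AEx(X)$. A map of a metrizable space into a complex locally takes values
in a finite subcomplex. Complexes are absolute neighbourhood extensors for
metrizable spaces, so the homotopy extension theorem applies, and the relation
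$L\in\AEx(X)$ depends only on the homotopy type of $L$; see \cite{Dy3}.

\begin{thm}[\cite{Dy2,Dy3,DD,Wa}]\label{T:basic}
\mbox{}
\begin{itemize}
\item[(a)] The relation $L\in\AEx(X)$ passes to subspaces of $X$ and to countable
unions of closed sets.
\item[(b)] If $X=A\cup B$, $K\in\AEx(A)$ and $L\in\AEx(B)$, then $K*L\in\AEx(X)$.
\item[(c)] The complexes in $\AEx(X)$ are closed under suspensions, wedges, finite
products and directed unions of subcomplexes.
\item[(d)] A map of a subset $Y\subseteq X$ into a complex is homotopic to the
restriction of a map defined on a neighbourhood of $Y$.
\end{itemize}
\end{thm}

\begin{thm}[\cite{Dr1,Dy1,Dy2}]\label{T:homology}
Let $L$ be connected. If $L\in\AEx(X)$, then $\dim_{H_i(L)}X\le i$ for all $i\ge1$.
These inequalities are equivalent to $\SP L\in\AEx(X)$, where $\SP$ is the infinite
symmetric product.
\end{thm}

Let $G$ be an abelian group. If $G$ has $p$-torsion, it has a direct summand
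$G_p\cong\Z/p^k$, $1\le k\le\infty$. We choose it with $k<\infty$ unless the
$p$-torsion subgroup is divisible. Let $l(G)$ be the set of primes $p$ for which
$G/\Tor G$ is not $p$-divisible. For a set $l$ of primes, $\Z_{(l)}$ is the subring
of $\Q$ in which the primes outside $l$ are inverted. If $G$ is torsion, let
$\sigma(G)=\sigma^+(G)$ consist of the groups $G_p$. Otherwise put
\[ \sigma(G)=\{G_p\}\cup\{\Q\}\cup\{\Z_{(p)}:p\in l(G)\},\qquad
\sigma^+(G)=\sigma(G)\cup\{\Z_{(l(G))}\}. \]

\begin{thm}[Bockstein; {\cite[Theorems A and B]{Dy1}}]\label{T:bock}
\mbox{}
\begin{itemize}
\item[(a)] If $X$ is compact or $G$ is torsion, then
$\dim_GX=\sup_{R\in\sigma(G)}\dim_RX$.
\item[(b)] In general, $\dim_GX\le\sup_{R\in\sigma^+(G)}\dim_RX\le\dim_GX+1$.
\item[(c)] If $G$ is a $p$-group and $1\le k\le\infty$, then
$\dim_GX\le\dim_{\Z/p^k}X+1$.
\end{itemize}
\end{thm}

As in \cite{Ch}, $\Ind_LX=0$ means $L\in\AEx(X)$. For $n\ge1$, the inequality
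$\Ind_LX\le n$ means that every closed set has arbitrarily small open
neighbourhoods $U$ with $\Ind_L\Bd U\le n-1$. Using points in place of closed sets
gives $\ind_L$. For a map $g$, we let $\dim_Lg$ be the supremum of $\dim_L$ over
its fibers.

\begin{thm}[{\cite[Theorems 3.13, 3.14 and 4.9]{Ch}}; \cite{DD,Ol}]\label{T:countable}
Let $K$ be a countable complex.
\begin{itemize}
\item[(a)] $\ind_KX=\dim_KX$.
\item[(b)] If $\dim_KX\le1$, then $K\in\AEx(X\setminus Z)$ for some $F_\sigma$-set
$Z$ with $\dim Z\le0$.
\item[(c)] If $X$ is compact and $\dim_KX\le n$, $n\ge1$, then the maps $g$ with
$\dim_Kg=0$ are residual in $C(X,I^n)$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{CV}}]\label{T:hur}
Let $L$ be any complex. If a compactum $X$ admits a map $g\colon X\to I^n$ with
$\dim_Lg=0$, then $\dim_LX\le n$.
\end{thm}

We also need nullification \cite{Bo,DF}. Let $W$ and $K$ be pointed connected
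complexes. A pointed connected space $T$ is \emph{$W$-null} if $\map(W,T)$ is
weakly contractible. The $W$-nullification $P_WK$ is obtained from $K$ by a
transfinite sequence of attachments of cones over the complexes $\Sigma^jW$,
$j\ge0$. We write $K>W$ if $P_WK$ is contractible. Equivalently, every $W$-null
space is $K$-null, so this relation is reflexive and transitive. We apply it to
other spaces through their CW approximations.

\begin{thm}[\cite{Bo}; {\cite[Chapters 1--4]{DF}}]\label{T:null}
\mbox{}
\begin{itemize}
\item[(a)] The class of all $K>W$ is closed under homotopy retracts, wedges and
mapping cones, and it contains $\SP W$. If $K>W$, then $K\wedge N>W\wedge N>W$ for
every pointed complex $N$.
\item[(b)] If the base and the fiber of a fibration are $>W$, so is the total space.
\item[(c)] For simply connected $K$, we have $K>\Sigma W$ if and only if
$\Omega K>W$.
\item[(d)] {\rm(Key lemma.)} If $K$ is connected, $T$ is simply connected and
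$\map(K,T)$ is weakly equivalent to a discrete space, then
$\map(\SP K,T)\to\map(K,T)$ is a weak equivalence.
\end{itemize}
\end{thm}

The next two auxiliary facts are proved in Section \ref{S:app}.

\begin{pro}\label{P:transfer}
If $K>W$ and $W\in\AEx(X)$, then $K\in\AEx(X)$. Consequently $K>W$ implies
$\dim_KX\le\dim_WX$.
\end{pro}

\begin{lem}\label{L:nbhd}
Let $Y\subseteq X$ and let $M$ be a complex.
\begin{itemize}
\item[(a)] Let $A_0$ be closed in $Y$ and $f_0\colon A_0\to M$. There are an open
set $O\supseteq Y$, a closed subset $A\supseteq A_0$ of $O$, and $f\colon A\to M$
with $f|A_0\simeq f_0$.
\item[(b)] If $M\in\AEx(Y)$ and $A$ is closed in an open set $O\supseteq Y$, then
each map $A\to M$ extends over an open subset of $O$ containing $Y\cup A$.
\end{itemize}
\end{lem}

\section{Inductive dimensions generated by arbitrary complexes}

\subsection{General observations}
We begin with the part of the theory in which the classical arguments need no
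countability.

\begin{pro}\label{P:general}
For any complex $L$ and $n\ge0$, the following conditions are equivalent, and they
imply $\dim_LX\le n$:
\begin{itemize}
\item[(a)] $\Ind_LX\le n$;
\item[(b)] $\ind_LX\le n$;
\item[(c)] there is an $F_\sigma$-set $X_0\subseteq X$ with $L\in\AEx(X_0)$ and
$\dim(X\setminus X_0)\le n-1$.
\end{itemize}
In particular, $\ind_L$ satisfies the countable closed sum theorem.
\end{pro}

\begin{proof}
We use induction on $n$. The case $n=0$ and the implication
(a)$\Rightarrow$(b) are clear.

(b)$\Rightarrow$(c). Take a countable base $\{U_j\}$ with
$\ind_L\Bd U_j\le n-1$. Choose $X_j\subseteq\Bd U_j$ as in (c) for $n-1$, and put
$X_0=\bigcup_{j\ge1}X_j$. Then $L\in\AEx(X_0)$ by Theorem \ref{T:basic}(a), and
$X\setminus X_0$ has a base with boundaries of dimension at most $n-2$.

(c)$\Rightarrow$(a). By the separation theorem \cite[\S1.5]{En}, every closed set
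has arbitrarily small neighbourhoods $U$ with
$\dim(\Bd U\setminus X_0)\le n-2$. Apply the inductive hypothesis to $\Bd U$.

Finally, (c) gives $\Sigma^nL\simeq L*S^{n-1}\in\AEx(X)$ by
Theorem \ref{T:basic}(b). Condition (c) is preserved by countable closed unions,
by Theorem \ref{T:basic}(a) and the sum theorem for $\dim$.
\end{proof}

The next statement is due to Dranishnikov (see \cite[Theorem 2.1]{Ch}). We give a
proof valid for all complexes.

\begin{cor}\label{C:cylinder}
If $L\in\AEx(X)$, then $\Sigma L\in\AEx(X\times I)$.
\end{cor}

\begin{proof}
Let $d$ be a metric on $X$. The boundary of the set
$\{(x,t):d(x,x_0)+|t-t_0|<r\}$ in $X\times\R$ lies in the union of the graphs of two
continuous functions on $X$. Hence $\ind_L(X\times\R)\le1$.
\end{proof}

\subsection{The homological part of the problem}

The following lemma is a familiar type of consequence of the key lemma; compare
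\cite{Bo}.

\begin{lem}\label{L:key}
Let $L$ be connected, $N=\Sigma L$ and $k\ge1$. Then $N>\Sigma^kN\vee\SP N$.
Moreover, for $W=\Sigma^kL\vee\SP L$ we have $\Sigma L>\Sigma W$ and
$\Omega\Sigma L>W$.
\end{lem}

\begin{proof}
Let $T$ be $(\Sigma^kN\vee\SP N)$-null. The space $\map(N,T)$ is a loop space, and
its homotopy groups vanish in degrees $\ge k$. Suppose that it is not weakly
contractible, and let $j\ge0$ be the largest degree of a nontrivial homotopy group.
Let $T'$ be the universal cover of the base component of $\Omega^jT$. For simply
connected $K$ we have $\map(K,T')\simeq\Omega^j\map(K,T)$. Thus $\map(N,T')$ is
homotopically discrete and disconnected, while $\map(\SP N,T')$ is weakly
contractible. This contradicts Theorem \ref{T:null}(d).

Since $\Omega\SP N\simeq\SP L$, Theorem \ref{T:null}(c) gives
$\SP N>\Sigma\SP L$. Hence $N>\Sigma W$, and then $\Omega N>W$.
\end{proof}

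\begin{pro}\label{P:criterion}
Let $L$ be connected, $\dim_LX<\infty$ and $n\ge1$. Then $\dim_LX\le n$ if and only
if $\dim_{H_i(L)}X\le n+i$ for all $i\ge1$.
\end{pro}

\begin{proof}
Apply Theorem \ref{T:homology}, Lemma \ref{L:key} and Proposition
\ref{P:transfer} to $N=\Sigma^nL$.
\end{proof}

For infinite-dimensional $X$, the inequality $\dim_RX\le m+i$ does not in general
imply $\Sigma^mK(R,i)\in\AEx(X)$. It does so for the groups which we need.

\begin{lem}\label{L:EM}
Let $L$ be connected, $\dim_LX<\infty$, $i,m\ge1$ and $R\in\sigma^+(H_i(L))$. If
$\dim_RX\le m+i$, then $\Sigma^mK(R,i)\in\AEx(X)$.
\end{lem}

\begin{proof}
Put $G=H_i(L)$. As a homotopy retract of $\SP L$, the complex $K(G,i)$ is $>L$. We
claim that $\Sigma^3K(R,i)>K(G,i)$. This is clear if $R=G_p$, a direct summand of
$G$.

Otherwise $G$ is not torsion and $R=\Z_{(l)}$ with $l\subseteq l(G)$. There is a
cofiber sequence of Moore spaces
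\[ M(\Q,2)\longrightarrow\bigvee_pM(\Z/p^\infty,2)\longrightarrow S^3 .\]
So it suffices to show that $K(R,i)\wedge M>K(G,i)$ for $M=M(\Q,2)$ and for
$M=M(\Z/p^\infty,2)$. For $p\notin l$ the latter smash product is contractible. In
the remaining cases let $D$ be $\Q$ or the group $\widehat\Z_p$ of $p$-adic
integers, respectively. The maps of $K(\Z,i)$ to $K(R,i)$ and to $K(D,i)$ are
rational, respectively mod $p$, homology equivalences. They therefore become
homotopy equivalences after smashing with $M$.

The inclusion $\Z\to D$ factors through $G$. This is clear for $D=\Q$. For
$D=\widehat\Z_p$, an epimorphism $G/\Tor G\to\Z/p$ lifts to $\widehat\Z_p$, because
$\operatorname{Ext}(F,\widehat\Z_p)=0$ for torsion-free $F$. The image of the lift
contains a unit, by which we divide. It follows that
$K(R,i)\wedge M\simeq K(\Z,i)\wedge M$ is a homotopy retract of $K(G,i)\wedge M$.
This proves the claim.

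By Proposition \ref{P:transfer}, $\dim_{K(R,i)}X<\infty$. The groups
$H_j=H_j(K(R,i))$ vanish for $0<j<i$, and $H_i=R$. For $j>i$, the group $H_j$ is a
$p$-group if $R=\Z/p^k$, and a finitely generated $R$-module if $R\subseteq\Q$. In
both cases $\dim_{H_j}X\le\dim_RX+1\le m+j$. Now apply Proposition
\ref{P:criterion} to $K(R,i)$.
\end{proof}

\subsection{Desuspension on level sets}

For a compactum $X$, let $\mathcal P(X)$ be the set of continuous functions
$\psi\colon X\times\R\to\R$ satisfying $\psi(x,t+1)=\psi(x,t)+1$. Subtracting $t$
identifies $\mathcal P(X)$ with the separable Banach space $C(X\times\R/\Z)$.

\begin{defin}
A function $g\in C(X)$ is \emph{crooked} if for every $\psi\in\mathcal P(X)$ there
are $s\in C(X)$ and $\lambda>0$ such that
\[ |\psi(x,s(x))-\lambda g(x)|<\tfrac12\qquad\text{for all }x\in X .\]
\end{defin}

By Tietze's theorem, the restriction of a crooked function to a closed subset is
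crooked.

\begin{lem}\label{L:crooked}
The crooked functions are residual in $C(X)$.
\end{lem}

\begin{proof}
Let $\{\psi_j\}$ be dense in $\mathcal P(X)$. Let $\mathcal U_j$ be the set of $g$
such that $\sup_x|\psi_j(x,s(x))-\lambda g(x)|<1/4$ for some $s$ and $\lambda$. This
set is open. For any $g$, the function $x\mapsto\lambda^{-1}\psi_j(x,\lambda g(x))$
belongs to $\mathcal U_j$ and tends uniformly to $g$ as $\lambda\to\infty$. So
$\mathcal U_j$ is dense. Every member of $\bigcap_j\mathcal U_j$ is crooked.
\end{proof}

\begin{thm}\label{T:desusp}
Let $g$ be a crooked function on a compactum $X$, let $Y\subseteq X$, and let $L$ be
a connected complex such that
\begin{equation}\label{E:H}
\dim_LY<\infty\quad\text{and}\quad\dim_{H_i(L)}Y\le i\ \text{ for all }i\ge1.
\tag{H}
\end{equation}
Then $L\in\AEx(Y)$ in each of the following cases:
\begin{itemize}
\item[(a)] $Y$ is compact and $g$ is constant on $Y$;
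\item[(b)] $Y$ is an arbitrary subset of $g^{-1}(0)$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{E:H}, $W=\Sigma^kL\vee\SP L\in\AEx(Y)$ for some $k\ge1$.

(a) For every complex $N$, Lemma \ref{L:key} gives
$L*N\simeq\Sigma L\wedge N>\Sigma L>\Sigma W$. Hence $L*N\in\AEx(Y\times I)$, by
Corollary \ref{C:cylinder} and Proposition \ref{P:transfer}.

Take disjoint copies $L_j$, $j\in\Z$, of $L$ and put
$T=\bigcup_j(L_j*L_{j+1})$. Let $h\colon T\to\R$ be equal to $j$ on $L_j$ and linear
on the segments of the joins. Let $\tau\colon T\to T$ be the shift, so that
$h\tau=h+1$. Let $r_j\colon h^{-1}(j-1,j+1)\to L_j=L$ be the retraction along the
segments.

Let $A\subseteq Y$ be closed and $f\colon A\to L$. Define $F\colon A\times\R\to T$ by
\[ F(a,j+t)=(1-t)f(a)_j+tf(a)_{j+1},\qquad j\in\Z,\ t\in I, \]
where $f(a)_j$ is the copy of $f(a)$ in $L_j$. Extend $F(\cdot,\frac12)$ to a map
$Y\to L_0*L_1$, and put $F(\cdot,\frac32)=\tau F(\cdot,\frac12)$. Then extend $F$
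over $Y\times[\frac12,\frac32]$ with values in $L_1*(L_0\sqcup L_2)$. Finally, extend
it over $Y\times\R$ by the rule $F(y,t+1)=\tau F(y,t)$.

Now $hF\in\mathcal P(Y)$. Since $g|Y$ is crooked and constant, there are
$s\in C(Y)$ and $j\in\Z$ with $|hF(y,s(y))-j|<1$ for all $y\in Y$. The map
$y\mapsto r_jF(y,s(y))$ extends $f$.

(b) Put $C=g^{-1}(0)$. For a complex $K$, write the points of $\Sigma K$ as
$[v,t]$, where $v\in K$ and $t\in I$ is the height. Let $JK\simeq\Omega\Sigma K$ be
the space of paths from the lower pole to the upper pole. Define
$\eta\colon K\to JK$ by $\eta(v)(t)=[v,t]$.

\emph{Step 1. For every compact $B\subseteq C$ and every $\Psi\colon B\to JK$ there
is a map $\Psi^\flat\colon B\to K$ with two properties. If $\Psi(x)=\eta(v)$, then
$\Psi^\flat(x)=v$. If $\Psi(x)\in JK'$ for a subcomplex $K'$, then
$\Psi^\flat(x)\in K'$.}

Let $\psi\in\mathcal P(B)$ be the function such that $\psi(x,t)+\frac12$ is the
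height of $\Psi(x)(t)$ for $t\in I$. Since $g|B=0$, there is $s\in C(B)$ with
$|\psi(x,s(x))|<\frac12$. Then $0<s(x)<1$, and $\Psi(x)(s(x))$ is not a pole. Let
$\Psi^\flat(x)$ be the $K$-coordinate of this point.

\emph{Step 2. An auxiliary absolute extensor.} Choose a complex $N\supseteq L$ and
a weak equivalence $\theta\colon N\to JL$ extending $\eta$. Then $N$ is connected,
and $N>W$ by Lemma \ref{L:key}. The adjoint of $\theta$ is a retraction
$e\colon\Sigma N\to\Sigma L$. By Ganea's theorem \cite{Ga} on the evaluation map
$\Sigma\Omega\Sigma L\to\Sigma L$, the homotopy fiber of $e$ is $N*N$. So the
homotopy fiber of the inclusion $\Sigma L\to\Sigma N$ is $\Omega(N*N)$, and that of
$JL\to JN$ is $\Omega^2(N*N)$. The complex $N*N$ is $2$-connected, and
\[ N*N\simeq N\wedge\Sigma N>N\wedge S^2>\Sigma^2W .\]
Therefore $\Omega^2(N*N)>W$.

Let $\mathcal M$ be the space of pairs $(v,\gamma)$, where $v\in N$ and $\gamma$ is a
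path in $JN$ with $\gamma(0)=\eta(v)$ and $\gamma(1)\in JL$. It fibers over $N$ with
fiber weakly equivalent to $\Omega^2(N*N)$, so $\mathcal M>W$. Constant paths define
a map $L\to\mathcal M$. Extend it to a weak equivalence $M\to\mathcal M$, where
$M\supseteq L$ is a complex. By Proposition \ref{P:transfer}, $M\in\AEx(Y)$.

\emph{Step 3. The extension.} By Lemma \ref{L:nbhd}(a), it suffices to consider a map
$f\colon A\to L$, where $A$ is closed in an open subset $O\supseteq Y$ of $C$, and to
extend it over $Y\cup A$. By Lemma \ref{L:nbhd}(b), after shrinking $O$ we can extend
$f$ to a map $O\to M$. This gives a map $x\mapsto(v_x,\gamma_x)$ of $O$ into
$\mathcal M$ such that, for $x\in A$, we have $v_x=f(x)$ and $\gamma_x$ is constant.

Choose a proper map $\rho\colon O\to[0,\infty)$ and put
\[ \Psi(x)=\gamma_x\bigl(\cos^2\pi\rho(x)\bigr)\in JN .\]
Apply Step 1 to $\Psi$ on each compact set $\rho^{-1}[j-\frac12,j+\frac12]$,
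$j=0,1,\dots$. Where two of these sets meet, $\Psi(x)=\eta(v_x)$, so the resulting
maps agree. They define $F\colon O\to N$ with $F|A=f$. If $\rho(x)$ is an integer,
then $\Psi(x)\in JL$ and hence $F(x)\in L$.

Next apply Step 1 to $\theta F\colon O\to JL$ on each set $\rho^{-1}[j,j+1]$. Since
$\theta|L=\eta$, the resulting maps into $L$ coincide with $F$ at all points of
$A\cup\rho^{-1}(\Z)$. Together they form an extension $O\to L$ of $f$.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{T:main}
For every complex $L$ and every separable metrizable space $X$,
\[ \dim_LX\le\ind_LX=\Ind_LX\le\dim_LX+1 .\]
The three dimensions are equal if $X$ is $\sigma$-compact, or if each group
$H_i(L)$, $i\ge1$, is countable or torsion.
\end{thm}

\begin{proof}
By Proposition \ref{P:general} we need only bound $\ind_LX$ from above, and we may
replace ``$\sigma$-compact'' by ``compact''. We may assume that
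$1\le n=\dim_LX<\infty$. If $L$ is disconnected, then $\Sigma^nL$ retracts onto
$S^n$, so $\ind X\le n$. Every complex is an absolute extensor for zero-dimensional
spaces, and hence $\ind_LX\le n$.

Let $L$ be connected and $G_i=H_i(L)$. Then $\dim_{G_i}X\le n+i$. Choose an integer
$m$ and families $\sigma_i$ of groups as follows.
\begin{itemize}
\item In the general case, $m=n+1$ and $\sigma_i=\sigma^+(G_i)$.
\item If $X$ is compact, $m=n$ and $\sigma_i=\sigma(G_i)$.
\item If every $G_i$ is countable or torsion, $m=n$. Here $\sigma_i=\{G_i\}$ for
countable $G_i$, and $\sigma_i=\sigma(G_i)$ otherwise.
\end{itemize}
Let $K$ be a countable model of $\bigvee\{K(R,i):i\ge1,\ R\in\sigma_i\}$. Theorem
\ref{T:bock}, Lemma \ref{L:EM} and the relation $K(G_i,i)>L$ give $\dim_KX\le m$. By
Theorem \ref{T:bock} again, every closed $Y\subseteq X$ with $K\in\AEx(Y)$
satisfies \eqref{E:H}.

It remains to show that $\ind_LX'\le j$ whenever $X'$ is closed in $X$, $j\ge1$ and
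$\dim_KX'\le j$. Theorem \ref{T:countable}(a) and induction reduce this to $j=1$. In
that case Theorem \ref{T:countable}(b) gives closed sets $Z_1,Z_2,\dots$ of dimension
at most $0$ with $K\in\AEx(X'\setminus\bigcup_kZ_k)$.

The functions bounded away from zero on $Z_k$ form an open dense subset
$\mathcal D_k$ of the algebra of bounded continuous functions on $X'$. Indeed, given
$g$ and $\varepsilon>0$, split $Z_k$ into two relatively clopen parts on which
$g<\varepsilon$ and $g>-\varepsilon$, respectively. Subtract $2\varepsilon$ on the
first part, add $2\varepsilon$ on the second, and extend the correction by Tietze's
theorem. Start with countably many functions generating the topology, and adjoin such
approximations in countably many steps. We obtain a separable closed unital
subalgebra in which every $\mathcal D_k$ has dense trace. This subalgebra is
$C(\widetilde X)$ for a metrizable compactification $\widetilde X$ of $X'$.

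Let $V$ be an open neighbourhood in $\widetilde X$ of a point $x\in X'$. By Lemma
\ref{L:crooked} and Baire's theorem, there is a crooked $g\in C(\widetilde X)$ which
has no zeros on $\bigcup_kZ_k$, is negative at $x$, and is positive outside $V$. Let
$Y$ be the boundary in $X'$ of $X'\cap\{g<0\}$. Then $Y\subseteq g^{-1}(0)$, so $Y$
misses every $Z_k$ and satisfies \eqref{E:H}. By Theorem \ref{T:desusp}(b),
$L\in\AEx(Y)$. Thus $\ind_LX'\le1$.
\end{proof}

\section{Spaces on which the dimensions differ}

Fix distinct odd primes $p_{ik}$, $i,k\in\N=\{1,2,\dots\}$. For $t\in\N^\N$ put
\[ R_t=\Z\bigl[1/p_{i,t(i)}:i\in\N\bigr],\qquad\text{and let}\qquad
L=\bigvee_{t\in\N^\N}M(R_t,1). \]
Here $M(R_t,1)$ is a mapping telescope of circles with first homology group $R_t$.
Thus $L$ is two-dimensional, $H_1(L)=\bigoplus_tR_t$ and $H_2(L)=0$.

\begin{thm}\label{T:example}
For every $n\ge1$ there is a dense $G_\delta$-set $X\subseteq\R^{n+3}$ with
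$\dim_LX=n$ and $\ind_LX=\Ind_LX=n+1$.
\end{thm}

Throughout this section $N=n+3$, and $R$ is one of the rings $R_t$. We shall remove
from $\R^N$ a one-dimensional set $E$ which carries many $R_t$-cycles for every $t$.
However, for each closed nowhere dense set $C$ there will be a $t$ such that
$C\cap E$ carries none.

We use Borel--Moore homology \cite[Chapter V]{Br}, in which locally finite sums of
chains are allowed. If $F$ is closed in an open set $O\subseteq\R^N$, then
\[ H_1^{BM}(F;R)\cong H^{N-1}(O,O\setminus F;R), \]
naturally in $F$. If $F$ is locally compact and $\dim F\le1$, then
$H_1^{BM}(F;R)\cong\Hom(H^1_c(F),R)$. We call such an $F$ \emph{$R$-trivial} if this
group vanishes. Closed subsets of $R$-trivial spaces are $R$-trivial, because
restriction is surjective on $H^1_c$. Countable locally compact spaces are
$R$-trivial.

\subsection{The construction}
For an odd prime $p$, let $\Lambda_p$ be the solenoid $\Hom(\Z[1/2p],\R/\Z)$. We call
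it a \emph{$p$-link}. Its \emph{ends} are $0$ and the character $b$ given by
\[ b(x+y)=x\bmod\Z,\qquad x\in\Z[1/p],\ y\in\Z[1/2]. \]

\begin{lem}\label{L:link}
The link $\Lambda_p$ is $R$-trivial. If $1/p\notin R$, then
$\Lambda_p\setminus\{0,b\}$ is $R$-trivial. If $1/p\in R$, then $\Lambda_p$ carries a
Borel--Moore $1$-chain over $R$ with boundary $[b]-[0]$.
\end{lem}

\begin{proof}
We have $H^1(\Lambda_p)=\Z[1/2p]$ and $1/2\notin R$, which gives the first assertion.
Choose $\varphi\colon\Lambda_p\to I$ with $\varphi(0)=0$ and $\varphi(b)=1$. To
$(x,y)\in\Z[1/p]\oplus\Z[1/2]$ assign the map $\xi\mapsto\xi(x+y)-x\varphi(\xi)$ of
$(\Lambda_p,\{0,b\})$ into $(\R/\Z,0)$. This takes the exact sequence
\[ 0\to\Z\xrightarrow{(-1,1)}\Z[1/p]\oplus\Z[1/2]\to\Z[1/2p]\to0 \]
to the exact sequence $0\to\Z\to H^1(\Lambda_p,\{0,b\})\to H^1(\Lambda_p)\to0$, by
isomorphisms on the outer terms. So
$H^1_c(\Lambda_p\setminus\{0,b\})\cong\Z[1/p]\oplus\Z[1/2]$, and the second assertion
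follows. If $1/p\in R$, the homomorphism $(x,y)\mapsto-x$ into $R$ sends $(-1,1)$ to
$1$. It defines a relative cycle with the required boundary.
\end{proof}

A \emph{$p$-string} consists of finitely many $p$-links joined end to end. It has two
free ends. For a link or a string $P$, let $P^\circ$ be $P$ without its two ends.

Enumerate the nondegenerate segments with endpoints in $\Q^N$, each infinitely often.
Cut the $m$-th segment into equal parts of length less than $1/m$, and list all the
parts as $[a_i,b_i]$, $i\in\N$. Then $|a_i-b_i|\to0$, and each rational segment has
arbitrarily fine subdivisions into listed segments. Let $V_i$ be the open ball with
centre $a_i$ and radius $2|a_i-b_i|$. Let $\{U_{ik}:k\in\N\}$ be a base of nonempty
open subsets of $V_i$.

Choose $p_{ik}$-strings $P_{ik}\subseteq V_i$ with ends $a_i,b_i$ such that:
\begin{itemize}
\item[(1)] every link of $P_{ik}$ has diameter less than $1/(i+k)$;
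\item[(2)] some link of $P_{ik}$ lies in $U_{ik}$;
\item[(3)] the sets $P_{ik}^\circ$ are pairwise disjoint and miss $\Q^N$.
\end{itemize}
They are chosen one at a time. Mapping a sufficiently long string $P$ along a path
from $a_i$ to $b_i$ through $U_{ik}$ gives a map $P\to V_i$ satisfying the open
conditions (1) and (2). Let $B\subseteq P^\circ$ and $Z\subseteq\R^N$ be compact, with
$\dim Z\le1$. Among the maps with the prescribed values at the ends, those which embed
$B$ in $\R^N\setminus Z$ are residual. This is general position: $\dim B\le1$, $N\ge3$,
and $Z$ is nowhere dense and separates no connected open set. The union of $\Q^N$ and
the earlier strings is a countable union of such sets $Z$. So Baire's theorem gives an
embedding which also satisfies (3).

Put $E=\bigcup_{i,k}P_{ik}$ and $X=\R^N\setminus E$. Then $\dim E=1$, and $X$ is a
dense $G_\delta$-set.

\subsection{Computation of the dimensions}

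\begin{lem}\label{L:upper}
$\dim_{R_t}X\le N-2$ for every $t$.
\end{lem}

\begin{proof}
Put $R=R_t$. Let $O\supseteq X$ be open in $\R^N$, let $A$ be closed in $O$, and let
$\alpha\in H^{N-2}(A;R)$. By Lemma \ref{L:nbhd}(a), it suffices to extend $\alpha$ over
a set containing $X\cup A$.

Triangulate $O$ by linear simplices with rational vertices, so finely that $\alpha$
extends over a subcomplex containing $A$. The coboundary of this extension is
represented by a simplicial cocycle vanishing on the subcomplex. Its dual is a locally
finite $1$-cycle $z$ in $O$, made of rational segments missing $A$. Under duality and
restriction, $z$ goes to $\delta\alpha\in H^{N-1}(O,A;R)$. After subdivision we can
write $z=\sum_{i\in S}r_i[a_i,b_i]$, where the balls $\overline V_i$, $i\in S$, lie in
$O\setminus A$ and form a locally finite family in $O$.

By Lemma \ref{L:link}, $P_{i,t(i)}$ carries a chain $c_i$ over $R$ with boundary
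$[b_i]-[a_i]$. The cycle $c_i-[a_i,b_i]$ bounds in $\overline V_i$. Hence $z$ is
homologous in $\bigcup_{i\in S}\overline V_i$ to $\sum r_ic_i$. The latter cycle is
carried by the closed subset $\Gamma=\bigcup_{i\in S}P_{i,t(i)}$ of $O$. Therefore
$\delta\alpha$ comes from $H^{N-1}(O,O\setminus\Gamma;R)$, and it vanishes in
$H^{N-1}(O\setminus\Gamma,A;R)$. So $\alpha$ extends over
$O\setminus\Gamma\supseteq X\cup A$.
\end{proof}

\begin{lem}\label{L:nocycles}
Let $C\subseteq\R^N$ be closed and nowhere dense. There is $t$ such that every compact
subset of $C\cap E$ is $R_t$-trivial.
\end{lem}

\begin{proof}
Choose $t$ with $U_{i,t(i)}\cap C=\emptyset$ for all $i$, and put $R=R_t$. By a
\emph{piece} we mean either a string $P_{i,t(i)}$, or a link of a string $P_{ik}$ with
$k\ne t(i)$. The pieces form a countable cover of $E$ by compact sets whose diameters
tend to zero. For each piece $P$, the set $P^\circ$ misses all other pieces.

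Moreover, $P^\circ\cap C$ is $R$-trivial. For links this follows from Lemma
\ref{L:link}. If $P=P_{i,t(i)}$, then one link of $P$ misses $C$. Let $P'$ and $P''$ be
the parts of $P$ before and after that link. Then $P^\circ\cap C$ is closed in
$(P'\setminus\{a_i\})\sqcup(P''\setminus\{b_i\})$. The group $H^1_c$ of this space is a
finite sum of copies of $\Z[1/2p_{i,t(i)}]$, so the space is $R$-trivial.

Suppose that $F_0\subseteq C\cap E$ is compact and $z\colon H^1(F_0)\to R$ is nonzero.
Consider the open sets $U\subseteq F_0$ for which $z$ vanishes on the image of
$H^1_c(U)$. They are closed under finite unions, by the Mayer--Vietoris sequence and
$\dim F_0\le1$. They are also closed under directed unions. So there is a largest one,
$U_0$, and $z$ factors through $H^1(F)$, where $F=F_0\setminus U_0\ne\emptyset$. By the
maximality of $U_0$, no nonempty open subset of $F$ is $R$-trivial.

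Let $F'$ be the closed set of those points of $F$ which have no neighbourhood in $F$
covered by finitely many pieces. If $P$ is a piece with $P^\circ\cap F'=\emptyset$, then
$P^\circ\cap F$ is open in $F$. It is also $R$-trivial, being closed in $P^\circ\cap C$.
Thus
\begin{equation}\label{E:piece}
P^\circ\cap F'=\emptyset\quad\Longrightarrow\quad P^\circ\cap F=\emptyset .
\tag{$*$}
\end{equation}
If $F'$ were empty, $F$ would consist of ends of pieces. It would then be countable,
which is impossible.

By Baire's theorem there are a point $x\in F'$, a number $\varepsilon>0$ and a piece
$P_0$ with $F'\cap B(x,2\varepsilon)\subseteq P_0$. Let $D$ be the union of $P_0$ and
the finitely many pieces of diameter at least $\varepsilon$. Any other piece meeting
$B(x,\varepsilon)$ lies in $B(x,2\varepsilon)$, so \eqref{E:piece} applies to it. Hence
$(F\cap B(x,\varepsilon))\setminus D$ is a countable open subset of $F$, and so it is
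empty. This contradicts $x\in F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
Lemma \ref{L:upper} and Theorem \ref{T:basic}(c) give $\dim_{H_1(L)}X\le N-2=n+1$. Since
$X$ is finite-dimensional, $\dim_LX<\infty$. So $\dim_LX\le n$ by Proposition
\ref{P:criterion}.

Let $V$ be a nonempty bounded open subset of $X$. We claim that $\dim_L\Bd_XV\ge n$. Let
$U$ be the interior of the closure of $V$ in $\R^N$, and put $C=\Bd U$. Since $X$ is
dense, $V\subseteq U$, and so $C\cap X\subseteq\Bd_XV$. Choose $R=R_t$ for $C$ by Lemma
\ref{L:nocycles}. If the claim fails, Theorem \ref{T:homology} gives
$\dim_R(C\cap X)\le n$.

Take a round $(n+1)$-sphere $S\subseteq\R^N$ meeting both $U$ and
$\R^N\setminus\overline U$. We use the Mayer--Vietoris sequences of the closed cover
$\{\overline U,S^N\setminus U\}$ of $S^N=\R^N\cup\{\infty\}$, restricted to subspaces.
Proper closed subsets of $S$ have no cohomology in degree $n+1$. So some
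$\alpha\in H^n(S\cap C;R)$ has nonzero coboundary in $H^{n+1}(S;R)$. By Lemma
\ref{L:nbhd}(b), $\alpha$ extends over $C\setminus F$ for a compact set
$F\subseteq(C\cap E)\setminus S$. The coboundary of this extension is a class in
$H^{n+1}(S^N\setminus F;R)$ with nonzero restriction to $S$. But $H^2(F)=0$, so Alexander
duality and the universal coefficient theorem give
\[ H^{n+1}(S^N\setminus F;R)\cong\Hom(H^1(F),R)=0 .\]
This contradiction proves the claim.

It follows that $\dim_LX=n$. By Proposition \ref{P:general}, $\ind_L\Bd_XV\ge n$ for
every such $V$, and so $\ind_LX\ge n+1$. Theorem \ref{T:main} gives equality.
\end{proof}

\section{Characterizations of $\dim_L$ for compacta}

\subsection{Mappings into cubes and partitions}

\begin{thm}\label{T:generic}
Let $X$ be a compactum and $n\ge1$. There is a residual set
$\mathcal G\subseteq C(X,I^n)$ such that $\dim_Lg\le\max\{\dim_LX-n,0\}$ for every
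$g\in\mathcal G$ and every complex $L$.
\end{thm}

\begin{proof}
Consider the countable list consisting of $S^0$ and the complexes $K(R,i)$, where
$i\ge1$ and $R$ is $\Q$, $\Z_{(p)}$ or $\Z/p^k$, $1\le k\le\infty$. Let $\mathcal G$
consist of the maps $g$ whose first coordinate is crooked and which satisfy $\dim_Kg=0$
for every listed $K$ with $\dim_KX\le n$. The set $C(X,(0,1))$ is open in $C(X)$ and
dense in $C(X,I)$. So $\mathcal G$ is residual by Lemma \ref{L:crooked} and Theorem
\ref{T:countable}(c).

Let $Y$ be a fiber of a map $g\in\mathcal G$. Replacing $L$ by a suspension, it suffices
to show that $\dim_LX\le n$ implies $L\in\AEx(Y)$. If $L$ is disconnected, then
$\dim X\le n$ and so $\dim Y\le0$. Let $L$ be connected and $R\in\sigma(H_i(L))$. By
Theorems \ref{T:homology} and \ref{T:bock}(a), $\dim_RX\le n+i$. Lemma \ref{L:EM} gives
$\dim_{K(R,i)}X\le n$, and hence $\dim_RY\le i$. By Theorem \ref{T:bock}(a), $Y$ satisfies
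\eqref{E:H}. Now Theorem \ref{T:desusp}(a) applies.
\end{proof}

\begin{thm}\label{T:char}
For a compactum $X$, a complex $L$ and $n\ge1$, the following are equivalent:
\begin{itemize}
\item[(i)] $\dim_LX\le n$;
\item[(ii)] the maps $g$ with $\dim_Lg=0$ are residual in $C(X,I^n)$;
\item[(iii)] some map $g\colon X\to I^n$ has $\dim_Lg=0$;
\item[(iv)] any $n$ pairs $(A_i,B_i)$ of disjoint closed sets admit partitions $C_i$
with $L\in\AEx(C_1\cap\dots\cap C_n)$.
\end{itemize}
\end{thm}

\begin{proof}
Conditions (i)--(iii) are equivalent by Theorems \ref{T:generic} and \ref{T:hur}.

(ii)$\Rightarrow$(iv). Choose $g$ with $\dim_Lg=0$ such that $g_i<\frac12$ on $A_i$ and
$g_i>\frac12$ on $B_i$. Put $C_i=g_i^{-1}(\frac12)$.

(iv)$\Rightarrow$(i). We adapt the argument of \cite[Theorem 4.1]{Ch}. Give
$D=[-1,1]^n$ the maximum norm. Represent $\Sigma^nL$ as $L\times D$, with $L\times\{y\}$
collapsed to a point whenever $\|y\|=1$. Write a map of a closed set $A\subseteq X$ into
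$\Sigma^nL$ as $f=[\ell,u]$, where $\ell$ is defined on $\{a\in A:\|u(a)\|<1\}$. Extend
$u$ to a map $X\to D$.

By (iv) there is $v\colon X\to D$ such that $v_i=\pm1$ on $\{\pm u_i\ge\frac12\}$ and
$L\in\AEx(v^{-1}(0))$. Put $A'=\{a\in A:\|u(a)\|\le\frac12\}$. The map $\ell|A'$ extends
over $A'\cup v^{-1}(0)$. By compactness it then extends to a map $\ell'$ on
$A'\cup\{\|v\|\le\varepsilon\}$ for some $0<\varepsilon<1$. Put
$w=v/\max\{\varepsilon,\|v\|\}$. The map $[\ell',w]$ is defined on all of $X$, and
$[\ell,(1-t)u+tw]$ is a homotopy from $f$ to its restriction to $A$. Hence $f$ extends.
\end{proof}

The pullback construction of \cite[Proposition 4.10]{Ch} now gives a single
finite-to-one resolution for all complexes.

\begin{cor}
For a compactum $X$ and $n\ge1$, there is a map of a compactum $X'$ onto $X$, with at
most $n+1$ points in each fiber, such that $L\in\AEx(X')$ for every complex $L$ with
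$\dim_LX\le n$.
\end{cor}

\begin{proof}
Take $g\in\mathcal G$ and a map $q$ of a zero-dimensional compactum $Z$ onto $I^n$ with
at most $n+1$ points in each fiber. Let $X'=\{(z,x):q(z)=g(x)\}$. The fibers of
$X'\to Z$ are copies of fibers of $g$. So an extension problem for $L$ on $X'$ is
solvable near each fiber. It is therefore solvable over the preimage of each member of a
finite clopen partition of $Z$, and hence over $X'$.
\end{proof}

\subsection{Axiomatic characterization}

\begin{thm}\label{T:axioms}
Let $L$ be any complex. Then $\dim_L$ is the only function $d$ on the class of compacta,
with values in $\{0,1,\dots,\infty\}$, which has the following properties.
\begin{itemize}
\item[(C1)] $d(X)=0$ exactly when $L\in\AEx(X)$.
\item[(C2)] $d(B)\le d(X)$ for closed $B\subseteq X$.
\item[(C3)] If $0<d(X)<\infty$, then $X\setminus B$ is disconnected for some closed $B$
with $d(B)<d(X)$.
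\item[(C4)] If $d$ vanishes on all nonempty fibers of a map $X\to I^n$, then
$d(X)\le n$.
\end{itemize}
The same is true on the class of compacta with $\dim_LX<\infty$.
\end{thm}

\begin{proof}
The function $\dim_L$ clearly satisfies (C1) and (C2). It satisfies (C3) by Theorem
\ref{T:main}, and (C4) by Theorem \ref{T:hur}.

Let $d$ satisfy the axioms. Then $d\le\dim_L$ by (C1), (C4) and Theorem
\ref{T:generic}. We show by induction on $n$ that $d(X)\le n$ implies $\dim_LX\le n$,
using the Cantor manifold argument as in \cite[Section 5]{Ch}. The case $n=0$ is (C1).

Let $n\ge1$, and suppose that a map $f\colon A\to\Sigma^nL$ of a closed set does not
extend over $X$. By compactness and Zorn's lemma, there is a minimal closed set $Y$ such
that $f$ does not extend over $A\cup Y$. By (C1) and (C2), $0<d(Y)\le n$. By (C3), $Y$ is
the union of proper closed subsets $Y_1,Y_2$ whose intersection $B$ has $d(B)\le n-1$.
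The inductive hypothesis and Corollary \ref{C:cylinder} give
$\Sigma^nL\in\AEx(B\times I)$.

By minimality, $f$ has extensions $f_j$ over $A\cup Y_j$, $j=1,2$. Their restrictions to
$A\cup B$ are homotopic relative to $A$. So $f_1|A\cup B$ extends over $A\cup Y_2$.
Together with $f_1$, this extends $f$ over $A\cup Y$, a contradiction.
\end{proof}

\section{Appendix: Two facts about extensions}\label{S:app}

\begin{proof}[Proof of Proposition \ref{P:transfer}]
Write $P_WK$ as the last term of a continuous well-ordered chain of complexes $K_\alpha$.
Here $K_0=K$, and $K_{\alpha+1}$ is obtained from $K_\alpha$ by attaching a cone over some
$V=\Sigma^jW\in\AEx(X)$. We prove the following by induction on $\alpha$: for closed sets
$A\subseteq B\subseteq X$, every map $F\colon(B,A)\to(K_\alpha,K)$ is homotopic in
$K_\alpha$, relative to $A$, to a map into $K$. This suffices, since the contractible
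complex $P_WK$ belongs to $\AEx(X)$.

At a successor step, let $D$ be the preimage of the closed half of the new cone which
contains the vertex. Let $D_0$ be the preimage of the base $V$ of this half. Extend
$F|D_0$ to a map $D\to V$. It is homotopic to $F|D$ relative to $D_0$, because the
half-cone is a contractible complex. The modified map misses the vertex, so it deforms into
the preceding complex of the chain. Now the inductive hypothesis applies.

Let $\alpha$ be a limit ordinal. There are $\alpha_1\le\alpha_2\le\dots<\alpha$ such that
the interiors of the sets $F^{-1}(K_{\alpha_i})$ cover $B$. Let $\{\varphi_i\}$ be a
subordinate locally finite partition of unity, and put $\rho=\sum i\varphi_i$. Then
$F(\rho^{-1}[0,i])\subseteq K_{\alpha_i}$. Apply the inductive hypothesis on each
$\rho^{-1}[i-\frac13,i+\frac13]$, and damp the homotopy to zero at the two end levels.
After this deformation $F(\rho^{-1}(i))\subseteq K$ and
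$F(\rho^{-1}[i,i+1])\subseteq K_{\alpha_{i+2}}$. Apply the inductive hypothesis again on
each $\rho^{-1}[i,i+1]$, relative to its intersection with $A\cup\rho^{-1}(\Z)$. These
homotopies fit together.

The second assertion follows because $K>W$ implies $\Sigma^nK>\Sigma^nW$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:nbhd}]
(a) By Theorem \ref{T:basic}(d), $f_0$ extends up to homotopy over an open set
$U\supseteq A_0$. Take $O=X\setminus(\overline{A_0}\setminus U)$ and
$A=\overline{A_0}\cap U$.

(b) Extend the map over a closed neighbourhood $A'$ of $A$ in $O$. Then extend its
restriction to $A'\cap Y$ over $Y$. This gives a continuous map on $Y\cup A$. By Theorem
\ref{T:basic}(d), it extends up to homotopy over an open set $O'$ with
$Y\cup A\subseteq O'\subseteq O$. Since $A$ is closed in $O'$, the homotopy extension
theorem completes the proof.
\end{proof}

\end{document}
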